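\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introthm}{Theorem}
\renewcommand\labelenumi{\roman{enumi}.}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Sym{Sym}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cSp{\mathcal{S}p}
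\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}

\begin{document}

\title{Axes and automorphisms of Matsuo algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $3$-transposition group acts on its Matsuo algebras, where the transpositions are represented by idempotents called axes. For every parameter $\al\neq\frac12,2$ and every field of characteristic not $2$, we find all axes in the finite-dimensional connected Matsuo algebras and in all their quotients. Additional axes occur in four infinite series and in one sporadic case, where a triality group yields an algebra with automorphism group $\mathrm{Fi}_{23}$. For all $\al\neq\frac12$, including $\al=2$, we classify the finite-dimensional simple algebras of Jordan type $\al$ up to isomorphism, find their automorphism groups, and determine which Matsuo algebras have more automorphisms than their Fischer space.
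\end{abstract}

An algebra built from a finite geometry inherits the symmetries of that geometry, and occasionally it has more. The $156$-dimensional Griess algebra of the vertex algebra $V^+_{\sqrt2\mathrm E_8}$ is spanned by $240$ idempotents attached to the roots of $\mathrm E_8$. It contains $256$ further idempotents of the same kind, and its automorphism group is $\mathrm O^+_{10}(2)$ \cite{griess}. One would like to know how often this happens.

The natural setting for the question is the class of {\em algebras of Jordan type $\al$}. These are generated by {\em axes}: primitive idempotents with eigenvalues $1,0,\al$, whose eigenspaces multiply as in a Peirce decomposition. For $\al\neq\frac12$, Hall, Rehren and Shpectorov \cite{hrs} proved that they are the quotients of the Matsuo algebras $M_\al(\cH)$ of Fischer spaces $\cH$. The space $\cH$ depends on a choice of generating axes. Their theorem therefore does not say when two such algebras are isomorphic, or what their automorphism groups are. For that one needs the set of all axes.

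Gorshkov, McInroy, Mudziiri Shumba and Shpectorov \cite{gmms} pose the problems of finding all axes and all automorphisms of an axial algebra. They prove that $\Aut(M_\al(\cH))$ is finite for finite $\cH$ and $\al\neq\frac12$, and they compute individual examples. When a Matsuo algebra has additional axes, the two resulting $3$-transposition groups are called {\em aligned}. Section 3 of \cite{gmms} reports that Alharbi has found several series of aligned pairs and is working on their classification. We know his work only through that report, and claim no priority for the examples in rows 1 and 2 of Table~\ref{tbl main}. For $\al=\frac14$, related coincidences are known from vertex algebras \cite{griess,matsuo,lsy}. For $\al=\frac12$, which we do not treat, Desmet \cite{desmet} has found the identity component of the automorphism group outside characteristic $3$.

Here we solve the problem for Matsuo algebras and their quotients together, in every characteristic other than $2$. Section~\ref{sec pre} fixes notation and states the classifications that we quote. Section~\ref{sec twins} turns the problem into one about subspaces of Fischer spaces and removes the groups with noncentral soluble normal subgroups. Section~\ref{sec span} treats the remaining groups by means of graph eigenvalues. In Section~\ref{sec axes} we arrive at

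\begin{introthm}[\ref{thm main}]
Let $\al\neq\frac12$, and let $A$ be spanned by a finite connected closed set $\cH$ of axes. If $\al=2$, assume that $\cH$ has no $3$-twins. Then $A$ has an axis outside $\cH$ if and only if $A$ is simple and $(\cH,\al)$ occurs in Table~\ref{tbl main}. In that case the table gives the space $\cG$ of all axes and the group $\Aut(A)$.
\end{introthm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|lllll}
 & $\cH$ & $\cG$ & $\rho=-2/\al$ & $\dim A$ & $\Aut(A)$\\ \hline
1 & $\cS_m$ & $\cS_{m+1}$ & $m-3$ & $m(m-1)/2$ & $\Sym(m+1)$\\
2 & $\cO(\nu)$ & $\cSp(\nu)$ & $-\nu/2$ & $\nu(\nu-1)/2$ & $\mathrm{Sp}_{2m}(2)$\\
3 & $\cG\cap u^\perp$ & $\cO(\nu)$ & $-\nu/4$ & $1+(\nu-1)(\nu-2)/6$ & $\mathrm O^\ep_{2m}(2)$\\
4 & $\cG\cap u^\perp$ & $\cQ(\nu)$ & $\nu/9-1$ & $1+(\nu-1)(\nu-3)/24$ & $\mathrm{PO}^\ep_{2m}(3)$\\
5 & $\cT_3$ & $\cF_{23}$ & $8$ & $783$ & $\mathrm{Fi}_{23}$
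\end{tabular}
\caption{Algebras with additional axes. The spaces are defined before Theorem~\ref{thm fischer}. We have $m\geq4$ in row 1 and $m\geq3$ in rows 2--4; $\nu=\ep2^m$ in rows 2, 3 and $\nu=\ep3^m$ in row 4; and $u$ is a nonzero singular vector. A row applies when its integer $\rho$ equals $-2/\al$ in the field.}
\label{tbl main}
\end{table}

The absence of $3$-twins means that the group of $\cH$ has no noncentral normal $3$-subgroup. For $\al=2$ this is automatic in a simple algebra, so we obtain the isomorphism classes of finite-dimensional simple algebras for all $\al\neq\frac12$ in Corollary~\ref{cor simple}.

Section~\ref{sec two} deals with the excluded case. We do not count the axes there, but we locate them modulo the radical and complete the list of Matsuo algebras with additional axes.

\begin{introthm}[\ref{thm matsuo}]
Let $\cH$ be finite and connected and $\al\neq\frac12$. Then $\Aut(M_\al(\cH))\neq\Aut(\cH)$ if and only if $(\cH,\al)$ is in row 1 or 2 of Table~\ref{tbl main}, or $\al=2$ and the stabiliser of a class of $3$-twins acts imprimitively on that class.
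\end{introthm}

\section{Preliminaries}
\label{sec pre}

Throughout, $\FF$ is a field of characteristic not $2$, and
\begin{equation}
\label{eq rho}
\al\in\FF\smallsetminus\{0,1,\tfrac12\},\qquad \rho=-2/\al\notin\{0,-2,-4\}.
\end{equation}
Note that $\al=2$ exactly when $\rho=-1$.

A normal set of involutions whose pairwise products have order at most $3$ is the point set of a {\em Fischer space} $\cG$. We write $x\sim y$ if $xy$ has order $3$; then $x$, $y$ and $x\wedge y=x^y$ form a line. Conjugation by $x$ is denoted $\tau(x)$, and these permutations generate $G(\cG)\subseteq\Aut(\cG)$. A {\em subspace} is a subset closed under $\wedge$. Graph-theoretic terms refer to the relation $\sim$, whose adjacency matrix is $N=N_\cG$. If $\cG$ is connected, then $G(\cG)$ is transitive, so $\cG$ is regular of some valency $k$.

\begin{definition}
The {\em Matsuo algebra} $M_\al(\cG)$ has basis $\cG$, with $xx=x$, with $xy=\frac\al2(x+y-x\wedge y)$ for $x\sim y$, and with $xy=0$ for all other pairs of points.

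An {\em axis} of a commutative algebra $A$ is a nonzero idempotent $x$ such that $A$ is the sum $A_1\oplus A_0\oplus A_\al$ of eigenspaces of $\ad(x)$, where
\[
A_1=\FF x,\quad A_0A_0\subseteq A_0,\quad A_0A_\al\subseteq A_\al,\quad A_\al A_\al\subseteq A_1\oplus A_0.
\]
Its {\em Miyamoto involution} $\tau(x)\in\Aut(A)$ negates $A_\al$ and fixes $A_1\oplus A_0$. A set of axes is {\em closed} if it is invariant under the Miyamoto involutions of its members.
\end{definition}

\begin{theorem}[\cite{hrs}]
\label{thm hrs}
The points of $\cG$ are axes of $M_\al(\cG)$, and the two meanings of $\tau(x)$ agree. Conversely, the closure of a finite set of axes in any commutative algebra is a finite Fischer space $\cG$, in which distinct $x,y$ are collinear exactly when $xy\neq0$, and its span is a quotient of $M_\al(\cG)$.\qed
\end{theorem}

From now on all Fischer spaces are finite. A Matsuo algebra is the direct sum of the algebras of the connected components, and each axis lies in one summand, so we concentrate on connected spaces.

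Distinct points are {\em $2$-twins} if they have the same neighbours, and {\em $3$-twins} if they are collinear and otherwise have the same neighbours. We use the following standard facts; see \cite{asch}, \cite{hall} and \cite[Section 4]{hs}. In a connected space the classes of $p$-twins are the orbits of a normal $p$-subgroup of $G(\cG)$, and they are the points of a quotient Fischer space. The graph of $\cG$ is a {\em $p$-inflation} of the graph of the quotient: every vertex is replaced by a fibre of $t$ vertices, which is a coclique for $p=2$ and a clique for $p=3$. On vectors that are constant on fibres, inflation changes an eigenvalue $\lm$ into
\begin{equation}
\label{eq infl}
t\lm\quad(p=2),\qquad t(\lm+1)-1\quad(p=3).
\end{equation}
On vectors with sum zero on every fibre, $N$ acts as $0$ for $p=2$ and as $-1$ for $p=3$.

The algebra $M_\al(\cG)$ carries an associative symmetric form \cite{matsuo,hrs} with Gram matrix $\frac\al2(N-\rho)$. Let $R(\cG)$ be its radical, and put
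\[
S_\al(\cG)=M_\al(\cG)/R(\cG),\qquad r(\cG)=\dim S_\al(\cG)=\operatorname{rank}_\FF(N-\rho).
\]
The next lemma is well known; compare \cite[Section 2]{hrs}.

\begin{lemma}
\label{lem ideals}
If $\cG$ is connected, the proper ideals of $M_\al(\cG)$ are the $G(\cG)$-submodules of $R(\cG)$. Hence $S_\al(\cG)$ is the unique simple quotient. Distinct points have the same image in $S_\al(\cG)$ if and only if $\al=2$ and they are $3$-twins.
\end{lemma}
\begin{proof}
For a point $x$ and any vector $v$ we have
\begin{equation}
\label{eq mult}
xv=(x,v)x+\tfrac\al2(v-v^{\tau(x)}),
\end{equation}
so submodules of $R(\cG)$ are ideals. Both $\tau(x)$ and $v\mapsto(x,v)x$ are polynomials in $\ad(x)$. Thus an ideal is a submodule, and if it is not inside $R(\cG)$ then it contains one point, hence all. For the last claim, compare two rows of the Gram matrix.
\end{proof}

We need names for the following Fischer spaces.
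\begin{itemize}
\itemsep0pt
\item $\cS_m$ consists of the transpositions of $\Sym(m)$.
\item $\cO(\nu)$, for $\nu=\ep2^m$, consists of the nonsingular vectors for $\mathrm O^\ep_{2m}(2)$, and $\cSp(\nu)=\cSp(-\nu)$ of the nonzero vectors for $\mathrm{Sp}_{2m}(2)$.
\item $\cU(\nu)$, for $\nu=(-2)^d$, consists of the isotropic $1$-spaces for $\mathrm{SU}_d(2)$.
\item $\cQ(\nu)$, for $\nu=\ep3^m$, consists of the $1$-spaces of one nonzero norm for $\mathrm O^\ep_{2m}(3)$. The two spaces arising in this way from $\mathrm O_{2m+1}(3)$ are $\cQ'(\nu)$, $\nu=\pm3^m$.
\item $\cF_{22},\cF_{23},\cF_{24}$ belong to the Fischer groups, and $\cT_q$ to $\mathrm P\Omega^+_8(q):\Sym(3)$ for $q=2,3$.
\end{itemize}
In the classical spaces, distinct points are collinear when they are not perpendicular. The space $\cT_3$ is a subspace of $\cF_{23}$ \cite{atlas}. It is the disjoint union of three subspaces $\cQ(81)$, with any two points from different parts collinear.

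\begin{theorem}[\cite{fischer}; \cite{hs}, Sections 5 and 6]
\label{thm fischer}
The connected Fischer spaces with more than one point and no twins, and their spectra, are those of Table~\ref{tbl spec}. Except for $\cT_2$ and $\cT_3$, the group $G(\cG)$ is primitive of rank $3$.\qed
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{ll|lll}
$\cG$ & & $|\cG|$ & $k$ & other eigenvalues, with multiplicities\\ \hline
$\cS_m$ & $m\geq5$ & $\frac{m(m-1)}2$ & $2m-4$ & $[m-4]^{m-1}$, $[-2]^{m(m-3)/2}$\\
$\cO(\nu)$ & $|\nu|\geq8$, $\nu\neq8$ & $\frac{\nu(\nu-1)}2$ & $\frac{\nu(\nu-2)}4$ & $[\frac\nu2]^{(\nu-1)(\nu-2)/6}$, $[-\frac\nu4]^{(\nu^2-4)/3}$\\
$\cSp(\nu)$ & $|\nu|\geq8$ & $\nu^2-1$ & $\frac{\nu^2}2$ & $[\frac\nu2]^{\nu(\nu-1)/2-1}$, $[-\frac\nu2]^{\nu(\nu+1)/2-1}$\\
$\cU(\nu)$ & $|\nu|\geq16$ & $\frac{(\nu-1)(\nu+2)}6$ & $\frac{\nu^2}8$ & $[-\frac\nu4]^{(\nu-1)(\nu+8)/18}$, $[\frac\nu8]^{(\nu+2)(\nu-4)/9}$\\
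$\cQ(\nu)$ & $|\nu|\geq27$ & $\frac{\nu(\nu-1)}6$ & $\frac{\nu^2}9-1$ & $[-\frac\nu3-1]^{(\nu-1)(\nu-3)/24}$, $[\frac\nu9-1]^{(\nu^2-9)/8}$\\
$\cQ'(\nu)$ & $|\nu|\geq27$ & $\frac{\nu(\nu+1)}2$ & $\frac{(\nu-1)(\nu+3)}3$ & $[-\frac\nu3-1]^{(\nu^2-1)/4}$, $[\frac\nu3-1]^{(\nu-1)(\nu+3)/4}$\\
$\cF_{22}$ & & $3510$ & $2816$ & $[8]^{3080}$, $[-64]^{429}$\\
$\cF_{23}$ & & $31671$ & $28160$ & $[8]^{30888}$, $[-352]^{782}$\\
$\cF_{24}$ & & $306936$ & $275264$ & $[80]^{249458}$, $[-352]^{57477}$\\
$\cT_2$ & & $360$ & $296$ & $[-4]^{252}$, $[8]^{105}$, $[-64]^2$\\
$\cT_3$ & & $3240$ & $2888$ & $[8]^{2457}$, $[-28]^{780}$, $[-352]^2$
\end{tabular}
\caption{Connected Fischer spaces without twins}
\label{tbl spec}
\end{table}

The formulae also hold for the strongly regular graphs $\cS_4$, $\cO(-4)$, $\cO(8)$, $\cQ(\pm9)$ and $\cQ'(\pm9)$. Every connected space arises by repeated inflation from a single point or from a space in the table. In particular its eigenvalues are integers.

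If the points of a connected subspace of a classical space span the natural module, then the corresponding transvections or reflections generate an irreducible group. Indeed, an invariant subspace contains a given point or is perpendicular to it, and the points are all conjugate. The classifications of such groups give the following.

\begin{theorem}[\cite{mclaughlin}; \cite{wagner,kantor}; \cite{zs}]
\label{thm irred}
Let $\cG$ be a classical space of Table~\ref{tbl spec}, with natural module of dimension $d$. Let $\cH$ be a proper connected subspace whose points span this module.
\begin{enumerate}
\itemsep0pt
\item Over $\FF_2$, $\cH$ is $\cS_{d+1}$ or $\cS_{d+2}$, or $\cG=\cSp(\nu)$ and $\cH=\cO(\pm\nu)$.
\item Over $\FF_4$, $\cH$ comes from a subgroup of $\mathrm{Sp}_d(2)$, and has at most $2^d-1$ points; or from the monomial group $3^{d-1}:\Sym(d)$, and has $3d(d-1)/2$ points; or $d=6$ and $\cH=\cQ(-27)$.
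\item Over $\FF_3$, $\cH$ comes from the reduction modulo $3$ of a Weyl group of type $\mathrm A_d$, $\mathrm D_d$, $\mathrm E_d$ with $d=7,8$, or $\mathrm A_{d+1}$ with $3\mid d+2$.\qed
\end{enumerate}
\end{theorem}

Finally we compare ranks over $\FF$ with multiplicities over $\QQ$. Write $f(\lm)$ for the multiplicity of an integer $\lm$ in the spectrum of $\cG$, and $U(\cG)\subseteq\FF\cG$ for the vectors with coefficient sum $0$.

\begin{lemma}
\label{lem rank}
Let $\cG$ be connected.
\begin{enumerate}
\itemsep0pt
\item If $\lm=\rho$ in $\FF$, then $r(\cG)\leq|\cG|-f(\lm)$. Also $r(\cG)$ is at least the sum of the $f(\sigma)$ over all $\sigma$ that differ from $\rho$ in $\FF$.
\item Let $\cG$ be strongly regular with eigenvalues $k,\lm,\sigma$, where $\lm\neq\sigma$ in $\FF$. Suppose that $k-\lm$ and $k+\lm\sigma$ are not both $0$ in $\FF$. Then $N-\lm$ has rank $f(\sigma)+1$ over $\FF$, and its kernel is the image of $U(\cG)$ under $N-\sigma$.
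\end{enumerate}
\end{lemma}
\begin{proof}
i. The rank of an integer matrix over $\FF$ is at most its rank over $\QQ$, and geometric multiplicity is at most algebraic multiplicity.

ii. We have $(N-\lm)(N-\sigma)=(k+\lm\sigma)J$, with $J$ the all-one matrix. So $U(\cG)$ is the sum of eigenspaces $U_\lm$ and $U_\sigma$, of dimensions $f(\lm)$ and $f(\sigma)$. The image of $N-\lm$ contains $U_\sigma$, and equality would give $k-\lm=0=k+\lm\sigma$. Hence the rank exceeds $f(\sigma)$, and the kernel is exactly $U_\lm$.
\end{proof}

\section{Twins}
\label{sec twins}

\begin{definition}
Let $\cG$ be a connected closed set of axes in an algebra $A$. If a proper subspace $\cH$ of $\cG$ spans $A$, we call $(\cH,\cG)$ a {\em spanning pair} in $A$.
\end{definition}

Suppose that a connected closed set $\cH$ spans $A$, and that $e\notin\cH$ is an axis. Since $ee\neq0$, some point of $\cH$ is collinear with $e$. So the closure $\cG$ of $\cH\cup\{e\}$ is connected, and $(\cH,\cG)$ is a spanning pair. Our task is to find these pairs.

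\begin{lemma}
\label{lem count}
If $(\cH,\cG)$ is a spanning pair, then $\cH$ is connected, $r(\cH)=r(\cG)$, and
\[
|\cG|-r(\cG)\geq1+k/2,
\]
where $k$ is the valency of $\cG$. Moreover $\FF$ does not have characteristic $3$.
\end{lemma}
\begin{proof}
The image of $\cH$ spans $S_\al(\cG)$, on which the form is nondegenerate, so $r(\cH)=r(\cG)$. A component of $\cH$ spans a nonzero ideal of this simple algebra and is annihilated by all other components, so there are no others. Each of the $k/2$ lines through a point outside $\cH$ has a second point outside $\cH$. Thus $|\cG|-r(\cG)\geq|\cG|-|\cH|\geq1+k/2$. In particular $\rho$ is the image of an integer, which \eqref{eq rho} forbids in characteristic $3$.
\end{proof}

\begin{lemma}
\label{lem 2twins}
If $(\cH,\cG)$ is a spanning pair, then $\cG$ has no $2$-twins.
\end{lemma}
\begin{proof}
Regard linear functionals on $A$ as functions on $\cG$. No nonzero functional is supported on $X=\cG\smallsetminus\cH$. For $2$-twins $x,x'$, the functional $(x-x',\,\cdot\,)$ is $1$ at $x$, $-1$ at $x'$ and $0$ elsewhere. So every function with sum zero on each class of $2$-twins is a functional, and $X$ has at most one point in each class.

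Suppose that the classes are nontrivial. Then $\cH$ meets all of them. The involutions of $\cH$ generate a group which is transitive on $\cH$ and preserves $X$, so $X$ has exactly one point in each class. The functional $(x,\,\cdot\,)$ has sum $1$ on the class of $x$. Adding a suitable function with zero class sums turns it into a nonzero functional supported on $X$, a contradiction.
\end{proof}

For $3$-twins we use the operators
\[
T_C=\sum_{y\in C}\tau(y),\qquad C\text{ a subspace}.
\]
By \eqref{eq mult}, the sum of the points of $C$ acts on the radical as $\frac\al2(|C|-T_C)$. Up to a scalar, such sums are the identity elements of parabolic subalgebras. Diagonalising them by way of the points outside $C$, and then taking simultaneous eigenspaces, is a technique of Rehren \cite[Section 3]{rehren}.

\begin{lemma}
\label{lem 3twins}
Let $(\cH,\cG)$ be a spanning pair in $A$, and suppose that $\cG$ has $3$-twins. Then
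\begin{equation}
\label{eq split}
A=\bar V\oplus\bigoplus_C\bar W_C,
\end{equation}
where $C$ runs over the classes of $3$-twins, $\bar V$ is spanned by the class sums, and $\bar W_C$ by the differences of points of $C$. Furthermore $\al=2$, and $\cH$ contains at least two points of every class.
\end{lemma}
\begin{proof}
The class size $t$ is a power of $3$, so it is invertible in $\FF$. Hence $M_\al(\cG)$ has the corresponding decomposition $V\oplus\bigoplus W_C$. For $x\in C$, set $E_C=t^{-1}\tau(x)T_C$. All points of $C$ induce the same permutation of the classes, so $E_C$ is the identity on $V$. If a class $C'$ is equal or adjacent to $C$, then $T_C$ maps all points of $C'$ to one and the same class sum, and $E_C$ annihilates $W_{C'}$. For any other $C'$, the operator $E_C$ is the identity on $W_{C'}$. Distinct classes have distinct closed neighbourhoods, so $V$ and the $W_{C'}$ are distinct simultaneous eigenspaces of the $E_C$. Ideals are invariant under the $E_C$, and \eqref{eq split} follows.

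A point outside $C$ has component $0$ in $\bar W_C$. As $\cH$ spans $A$, we get $|\cH\cap C|\geq\dim\bar W_C$. The differences of points on a line in $C$ span an irreducible $2$-dimensional $\Sym(3)$-module, whose image in $A$ is nonzero. So $\dim\bar W_C\geq2$.

If $\al\neq2$, then $\rho\neq-1$ and $W_C\cap R(\cG)=0$, so $|\cH\cap C|\geq t-1$. Every point of $C$ lies on a line in $C$, so this forces $C\subseteq\cH$ for all $C$. But $\cH$ is proper.
\end{proof}

\section{Spanning subspaces}
\label{sec span}

We begin with the examples.

\begin{lemma}
\label{lem exist}
Every applicable row of Table~\ref{tbl main} gives a spanning pair in $S_\al(\cG)\cong S_\al(\cH)$, and this algebra has the stated dimension. In rows 1 and 2, $R(\cH)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq rho}, no row applies in characteristic $3$. Lemma~\ref{lem rank}.i shows that $r(\cG)$ is at most the stated dimension, and the points of $\cG$ remain distinct in $S_\al(\cG)$ by Lemma~\ref{lem ideals}. So it suffices to show that $r(\cH)$ equals the stated dimension.

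In row 1 the eigenvalues of $N_\cH-\rho$ are $\pm(\rho+2)$ and $-1$. In row 2 they are $\nu^2/4$, $\nu$ and $\nu/4$. None vanishes in $\FF$, so $r(\cH)=|\cH|$.

In row 3 we have $\nu\neq8$, and $\cH$ is the inflation of $\cO(\mu)$, $\mu=\nu/2$, with fibres $\{v,v+u\}$. By \eqref{eq infl}, $\rho$ comes from the eigenvalue $\lm=-\mu/4$ of $\cO(\mu)$. For this graph,
\[
k-\lm=\mu(\mu-1)/4,\qquad k+\lm\sigma=\mu(\mu-4)/8,
\]
and these do not both vanish. So Lemma~\ref{lem rank}.ii applies. Since $\rho\neq0$,
\[
r(\cH)=\frac{\mu(\mu-1)}2+1+\frac{(\mu-1)(\mu-2)}6=1+\frac{(\nu-1)(\nu-2)}6.
\]

In row 4, $\cH$ is the inflation of $\cQ(\mu)$, $\mu=\nu/3$, with fibres of size $3$, and $\rho$ comes from $\lm=\mu/9-1$. Now $k-\lm=\mu(\mu-1)/9$ and $k+\lm\sigma=2\mu(\mu+3)/27$, so Lemma~\ref{lem rank}.ii applies again. Since $\rho\neq-1$,
\[
r(\cH)=\frac{\mu(\mu-1)}3+1+\frac{(\mu-1)(\mu-3)}{24}=1+\frac{(\nu-1)(\nu-3)}{24}.
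\]

In row 5 the characteristic is not $5$, because $\rho\neq-2$. The other eigenvalues of $\cT_3$ differ from $8$ by $2880$, $36$ and $360$, so $r(\cH)=3240-2457=783$.
\end{proof}

\begin{lemma}
\label{lem classical}
Let $(\cH,\cG)$ be a spanning pair, where $\cG$ belongs to one of the six infinite families of Table~\ref{tbl spec}. Then the pair is in rows 1--4 of Table~\ref{tbl main}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem count}, one of the two eigenvalues other than $k$ equals $\rho$ in $\FF$. Call the remaining one $\sigma$. Then $\sigma\neq\rho$ in $\FF$: for symmetric groups this holds because $\rho\neq-2$, and in the other cases the difference has no prime divisors except $2$ and $3$. Put $f=f(\sigma)$. Every subspace $\cP$ containing $\cH$ satisfies
\begin{equation}
\label{eq bound}
|\cP|\geq r(\cP)=r(\cG)\geq f.
\end{equation}

If $\cG=\cS_{m+1}$, then $\rho=m-3$ and $f=\binom m2-1$. The connected subspaces are of the form $\cS_j$, so $\cH=\cS_m$. This is row 1.

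Now let $\cG$ be classical. Suppose first that $\cH$ spans the natural module, so that Theorem~\ref{thm irred} applies.
\begin{itemize}
\item Let $\cG=\cSp(\nu)$, with the sign of $\nu$ chosen so that $\rho=-\nu/2$. Then $\nu\neq8$, and $f=\nu(\nu-1)/2-1>\binom{d+2}2$. The space $\cO(-\nu)$ has the eigenvalue $-\nu/2$, so $r(\cO(-\nu))\leq(\nu^2-1)/3<f$. Only $\cH=\cO(\nu)$ is left, which is row 2.
\item Let $\cG=\cO(\nu)$. For $\nu=-8$ there is no subspace $\cS_7$, as $7$ does not divide $|\mathrm O_6^-(2)|$. For $\nu=16$ we have $f=84$, since $\rho\neq-4$. In this and all remaining cases $f>\binom{d+2}2$, contrary to \eqref{eq bound}.
\item Let $\cG=\cU(\nu)$. Then $f\geq(\nu-1)(\nu+8)/18$, which is $20,44,252,\dotsc$ for $d=4,5,6,\dotsc$. This exceeds each size in Theorem~\ref{thm irred}.ii.
\item Let $\cG$ be orthogonal over $\FF_3$. For $d=7$ we have $|\cH|\leq63$ and $f\geq168$; for $d=8$ we have $|\cH|\leq120$ and $f\geq260$; and for $d\geq9$ we have $|\cH|\leq d(d-1)<f$. For $d=6$ the candidates are $\mathrm A_6$, with $21<26\leq f$ points, and $\mathrm D_6$, with $30$ points. The latter preserves a sum of six squares, which has minus type, and then $f\geq35$.
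\end{itemize}

It remains to suppose that $\cH\subseteq\cP=\cG\cap u^\perp$ for a nonzero vector $u$. Then $(\cP,\cG)$ is a spanning pair, so $\cP$ is connected. In characteristic $2$, $u$ cannot represent a point of $\cG$, because that point would be isolated in $\cP$. This disposes of the symplectic spaces.
\begin{itemize}
\item Let $\cG=\cO(\nu)$, so $u$ is singular and $\cP$ is an inflation of $\cO(\nu/2)$. If $\rho=\nu/2$, then \eqref{eq infl} and Lemma~\ref{lem rank}.i give $r(\cP)\leq(\nu-2)(5\nu+4)/24<(\nu^2-4)/3=f$. So $\rho=-\nu/4$. By Lemma~\ref{lem 2twins}, $(\cH,\cP)$ is not a spanning pair, so $\cH=\cP$. This is row 3.
\item Let $\cG=\cU(\nu)$, so $u$ is nonisotropic and $|\cP|=(\nu+2)(\nu-4)/24$. This is smaller than both multiplicities unless $\nu=-32$. In that case $\rho\neq-4$ gives $f=120$, while $|\cP|=45$.
\item Let $\cG=\cQ'(\nu)$. Then $\cP$ is $\cQ(\pm\nu)$, or an inflation of $\cQ'(\pm\nu/3)$ with fibres of size $3$. So $|\cP|\leq|\nu|(|\nu|+3)/6<(|\nu|+1)(|\nu|-3)/4\leq f$.
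\item Let $\cG=\cQ(\nu)$. Then $\cP$ is $\cQ'(\pm\nu/3)$ for nonsingular $u$, and an inflation of $\cQ(\nu/3)$ for singular $u$. Since $|\cP|\leq|\nu|(|\nu|+3)/18<(\nu^2-9)/8$, we must have $\rho=\nu/9-1$. This is an eigenvalue of both spaces $\cQ'(\pm\nu/3)$, so for nonsingular $u$ we would get
\[
r(\cP)\leq(|\nu|+3)^2/36<(\nu-1)(\nu-3)/24=f.
\]
Thus $u$ is singular. As $\rho\neq-1$, Lemma~\ref{lem 3twins} gives $\cH=\cP$. This is row 4.\qedhere
\end{itemize}
\end{proof}

For the five exceptional spaces we use eigenvalue interlacing in place of a list of subgroups.

\begin{lemma}
\label{lem eight}
Let $\cH$ be connected, with second largest eigenvalue at most $8$. Suppose that $\delta=\operatorname{rank}_\QQ(N_\cH-8)$ lies in $\{429,430,782,783\}$. Then either $\cH=\cF_{22}$ and $\delta=430$, or $\cH\in\{\cT_3,\cF_{23}\}$ and $\delta=783$.
\end{lemma}
\begin{proof}
Suppose first that $\cH$ is a repeated inflation of a space $\cH_0$ in Table~\ref{tbl spec}, with $|\cH|=t|\cH_0|$. If $\lm$ is the second largest eigenvalue of $\cH_0$, then $t\lm\leq8$ by \eqref{eq infl}. Together with $|\cH|\geq429$ this leaves the following cases, and the claim holds in each.
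\[
\begin{array}{c|ccccccc}
\cH_0&\cQ(27)&\cO(-32)&\cU(64)&\cQ(81)&\cF_{22}&\cT_3&\cF_{23}\\ \hline
t&4&1&1&1&1&1&1\\
\delta&378&188&253&261&430&783&783
\end{array}
\]

Otherwise $\cH$ arises from a single point by inflations with fibre sizes $t_1,t_2,\dotsc$, which are alternately powers of $3$ and of $2$, starting with $3$. Then $|\cH|$ has the form $2^a3^b$ and $\delta$ does not, so $8$ is an eigenvalue. It is not the valency, which is at least $\frac23|\cH|$. Apart from the valency, the first positive eigenvalue appears at the third step. It is $t_3-1$, with multiplicity $t_1(t_2-1)$. A fourth step multiplies it by $t_4$ and creates no other positive eigenvalue, and a fifth step would raise it to at least $14$. So either the process ends with $t_3=9$, or it ends with $(t_3,t_4)=(3,4)$. Accordingly $\delta=t_1(8t_2+1)$ or $\delta=t_1(11t_2+1)$. But $t_1$ is a nontrivial power of $3$, so $\delta/t_1-1\in\{142,260,86,28\}$, and none of these is divisible by $8$ or $11$.
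\end{proof}

\begin{lemma}
\label{lem sporadic}
Let $(\cH,\cG)$ be a spanning pair with $\cG$ one of $\cF_{22},\cF_{23},\cF_{24},\cT_2,\cT_3$. Then the pair is in row 5 of Table~\ref{tbl main}.
\end{lemma}
\begin{proof}
Let $\lm$ be the eigenvalue of largest multiplicity. In all five cases $|\cG|-f(\lm)<k/2$, so $\rho=\lm$ in $\FF$ by Lemmas~\ref{lem rank}.i and~\ref{lem count}. This excludes $\cT_2$, where $\lm=-4$.

For $\cF_{22}$, $\cF_{23}$ and $\cT_3$ we have $\rho=8$, so the characteristic is not $2$, $3$ or $5$. Lemma~\ref{lem rank}.i gives $r(\cG)\geq429$, $782$ and $783$ respectively. Also
\[
r(\cG)=r(\cH)\leq\operatorname{rank}_\QQ(N_\cH-8)\leq\operatorname{rank}_\QQ(N_\cG-8),
\]
and the last term is $430$, $783$ and $783$ respectively. By interlacing, Lemma~\ref{lem eight} applies to $\cH$. Since $\cH$ is proper, the pair is $(\cT_3,\cF_{23})$.

Finally let $\cG=\cF_{24}$. Then $\rho=80\neq-352$ in $\FF$, so $|\cH|\geq57477$. Consider a regular induced subgraph of $\cG$ with $n'$ vertices and valency $k'$. Evaluating the quadratic form $N_\cG$ over $\QQ$ on its characteristic vector gives
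\begin{equation}
\label{eq mixing}
-352+\tfrac{44}{49}n'\leq k'\leq80+\tfrac{26}{29}n'.
\end{equation}
For $\cH$, the first inequality yields
\[
\frac{n'-k'-1}{n'}\leq\frac5{49}+\frac{351}{57477}<\frac{13}{120}.
\]
The ratio on the left does not decrease under inflation, and it is at least $\frac{13}{120}$ for every space in Table~\ref{tbl spec} except $\cF_{24}$. So $\cH$ is a repeated inflation of a point, and $|\cH|$ is the product of the sizes of a clique and a coclique. Cliques of $\cG$ have at most $783$ points by \eqref{eq mixing}, and at most $24$ transpositions of $\mathrm{Fi}_{24}$ commute pairwise \cite{fischer,atlas}. Thus $|\cH|\leq783\cdot24<57477$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm pairs}
The spanning pairs $(\cH,\cG)$ in which $\cG$ has no $3$-twins are exactly those of Table~\ref{tbl main}. They include every spanning pair for which $\al\neq2$ or $\cH$ has no $3$-twins.
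\end{theorem}
\begin{proof}
By Lemma~\ref{lem 2twins} and Theorem~\ref{thm fischer}, such a $\cG$ is in Table~\ref{tbl spec}. Now apply Lemmas~\ref{lem exist}, \ref{lem classical} and~\ref{lem sporadic}. The second statement follows from Lemma~\ref{lem 3twins}.
\end{proof}

\section{Axes and automorphisms}
\label{sec axes}

Next we show that the additional axes do not lift to larger quotients of $M_\al(\cH)$.

\begin{lemma}
\label{lem simple}
If a pair from Table~\ref{tbl main} is a spanning pair in $A$, then $A$ is simple.
\end{lemma}
\begin{proof}
Write $A=M_\al(\cH)/I$ and $\bar R=R(\cH)/I$. This is the unique maximal ideal of $A$, so $G(\cG)$ acts on it. We must show that $\bar R=0$. Rows 1 and 2 are covered by Lemma~\ref{lem exist}.

In rows 3 and 4, $\cH$ is an inflation of $\cH_0=\cO(\nu/2)$ or $\cQ(\nu/3)$. By the proof of Lemma~\ref{lem exist}, $R(\cH)$ consists of vectors constant on fibres, and as a $G(\cH)$-module it is a quotient of $U(\cH_0)$. So two points in the same fibre induce the same map on $\bar R$. Since $G(\cG)$ has rank $3$, the same holds for all noncollinear pairs of $\cG$ in row 3, and for all collinear pairs in row 4. The graph of $\cG$ and its complement are connected, so all the $\tau(x)$ agree on $\bar R$. Now $U(\cH_0)$ is spanned by differences $x-y$ with $x\sim y$. Such a difference is annihilated by $1+g+g^2$, where $g=\tau(x)\tau(y)$, and this operator acts as $3$ on $\bar R$. Hence $\bar R=0$.

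In row 5 the characteristic is $0$ or at least $7$. Write $\cH=\cY_1\cup\cY_2\cup\cY_3$ with $\cY_i\cong\cQ(81)$. Then $R(\cH)=R_1\oplus R_2\oplus R_3$, where $R_i\subseteq U(\cY_i)$ is the $8$-eigenspace, of dimension $819=3^2\cdot7\cdot13$. In characteristic $0$, $R_i$ is absolutely irreducible for the rank $3$ group $G(\cY_i)$. The odd part of $|G(\cY_i)|$ is $3^{12}\cdot5^2\cdot7\cdot13$, so this module has defect zero for every prime $p\geq7$, and it remains irreducible over $\FF$.

The operator $T_{\cY_i}$ acts on $R_i$ as $1080-728+8=360\neq0$. For $j\neq i$ it sends each point of $\cY_j$ to the sum of the third part, so it annihilates $R_j$. Therefore $I$ is a sum of some of the $R_i$. These are permuted transitively, so $I=R(\cH)$ or $I=0$.

Suppose that $I=0$. Take collinear points $x,x'\in\cY_1$ and a point $y\in\cY_2$. The elements $\tau(x)\tau(x')$ and $\tau(x)\tau(y)$ have order $3$ and are conjugate in $G(\cG)$. Their fixed spaces in $A$ have equal dimension, so they have equally many orbits on the basis $\cH$. But the first fixes the points of $\cY_1$ perpendicular to $x$ and $x'$, while the second permutes the $\cY_i$ cyclically and fixes no point. This is a contradiction.
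\end{proof}

\begin{theorem}
\label{thm main}
Let $A=M_\al(\cH)/I$ be spanned by a connected closed set $\cH$ of axes. Suppose that $\al\neq2$ or that $\cH$ has no $3$-twins.
\begin{enumerate}
\itemsep0pt
\item If $A$ is simple and $(\cH,\al)$ occurs in Table~\ref{tbl main}, then the axes of $A$ form the space $\cG$ listed there, and $\Aut(A)=\Aut(\cG)$ is the group in the last column.
\item In every other case, $\cH$ is the set of all axes, and $\Aut(A)$ is the stabiliser of $I$ in $\Aut(\cH)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If there is an axis outside $\cH$, then Theorem~\ref{thm pairs} and Lemma~\ref{lem simple} put us in case i. In that case $A\cong S_\al(\cG)$ by Lemma~\ref{lem exist}. The space $\cG$ has no twins, is strongly regular, and has $R(\cG)\neq0$. Each space in the first column of the table fails one of these conditions. So, by Theorem~\ref{thm pairs} again, there is no axis outside $\cG$.

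The group $\Aut(A)$ acts faithfully on the Fischer space of all axes. An automorphism of that space extends to $A$ exactly when it preserves the defining ideal, and it always preserves the radical. The automorphism groups of the five spaces $\cG$ are the stabilisers of the classes of transpositions in $\Aut(G(\cG))$, and these are the groups listed \cite{atlas}.
\end{proof}

\begin{corollary}
\label{cor simple}
For every $\al\neq\frac12$, the finite-dimensional simple algebras of Jordan type $\al$ are, without repetition, the algebras $S_\al(\cG)$, where $\cG$ runs over the connected Fischer spaces which are not in the first column of Table~\ref{tbl main} for this $\al$ and which, if $\al=2$, have no $3$-twins. For these, $\Aut(S_\al(\cG))=\Aut(\cG)$.
\end{corollary}
\begin{proof}
Such an algebra is spanned by a finite closed set of axes. By simplicity this set is connected, and by Lemma~\ref{lem ideals} it has no $3$-twins when $\al=2$. Theorem~\ref{thm main} now shows that passing to the space of all axes is inverse to $\cG\mapsto S_\al(\cG)$.
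\end{proof}

\begin{corollary}
Let $\al\neq\frac12,2$ and let $\cH,\cH'$ be connected. If $M_\al(\cH)\cong M_\al(\cH')$, then $\cH\cong\cH'$.
\end{corollary}
\begin{proof}
Regard $\cH$ and $\cH'$ as bases of one algebra. If either contains all axes, they coincide. Otherwise the algebra is simple, so both are in row 1 or 2, with the same $\cG$ and $\rho$. These data determine the first column.
\end{proof}

\section{The parameter $\al=2$}
\label{sec two}

In the following three lemmas $\al=2$, so the characteristic is not $3$, and $\cH$ is a connected space with $3$-twins. Let $C$ be a class of $3$-twins and $K$ its stabiliser in $G(\cH)$. The group $K$ is transitive on $C$.

\begin{lemma}
\label{lem modrad}
Let $(\cH,\cG)$ be a spanning pair in $A$. Then every point of $\cG$ is congruent to a point of $\cH$ modulo the radical of $A$. The classes of $3$-twins of $\cH$ are the intersections with $\cH$ of those of $\cG$. If $A=M_2(\cH)$, then the class $\hat C\supseteq C$ of $\cG$ consists of linear combinations of $C$ with coefficient sum $1$.
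\end{lemma}
\begin{proof}
In Table~\ref{tbl main}, $\cH$ has $3$-twins only in row 4, where $\rho\neq-1$. So $\cG$ has $3$-twins, and $\cH$ meets every class by Lemma~\ref{lem 3twins}. This gives the first two claims, the first by Lemma~\ref{lem ideals}.

Let $A=M_2(\cH)$ and let $n$ be the number of classes. The spaces $\bar W_{\hat C}$ in \eqref{eq split} lie in the radical, so $\bar V\neq0$. From $n|C|=\dim\bar V+n\dim\bar W_{\hat C}$ we get $\dim\bar W_{\hat C}<|C|$. Hence $\bar W_{\hat C}$ is spanned by the differences of points of $C$.
\end{proof}

\begin{lemma}
\label{lem imprim}
If $K$ is imprimitive on $C$, then $M=M_2(\cH)$ has an axis outside $\cH$.
\end{lemma}
\begin{proof}
A nontrivial block system on $C$ extends to a $G(\cH)$-invariant partition of $\cH$ into blocks whose size $b>1$ is a power of $3$. Let $I$ consist of the vectors with sum zero on each block. Let $I'$ consist of those which are constant on blocks and have sum zero on each class. Both are submodules of $R(\cH)$, hence ideals, and $I\cap I'=0$. Choose distinct blocks $B,B'\subseteq C$ and points $x\in B$, $y\in B'$, and put
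\[
e=x+\frac1b\Bigl(\sum_{z\in B'}z-\sum_{z\in B}z\Bigr)\notin\cH.
\]
Then $e\equiv y$ modulo $I$ and $e\equiv x$ modulo $I'$. Since $M$ embeds in $M/I\times M/I'$, the element $e$ is a diagonalisable idempotent whose eigenspaces multiply as required. A $1$-eigenvector of $e$ has image $(ay,a'x)$ for scalars $a,a'$. Reducing modulo $R(\cH)$ gives $a=a'$, so the vector is $ae$. Thus $e$ is an axis.
\end{proof}

For the converse we quote two facts. The first can be read off from the classification of Cuypers and Hall \cite{ch}. A minimal normal $3$-subgroup of $G(\cH)$ has orbits of length $3$ on $\cH$, except in their types PR11 and PR12, where the length is $9$. In these two types, the quotient by $3$-twins has $165$ points and valency $128$, or $36$ points and valency $32$.

The second fact concerns a Fischer space in which all points are collinear. For a fixed point $x$, the product $a\cdot b=a^{\tau(b)\tau(x)}$ makes the space a commutative Moufang loop with identity $x$. If this loop has three generators, it is nilpotent of class at most $2$, by the Bruck--Slaby theorem \cite{bruck}. Then, for any inner mapping $c$, each element $w^{-1}\cdot w^c$ is central and so is fixed by $c$.

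\begin{lemma}
\label{lem prim}
If $K$ is primitive on $C$, then every axis of $M_2(\cH)$ lies in $\cH$.
\end{lemma}
\begin{proof}
Otherwise there is a spanning pair $(\cH,\cG)$ in $M_2(\cH)$, and $\hat C\neq C$ in Lemma~\ref{lem modrad}. The orbits of a normal subgroup are blocks, so by the first fact $C$ is a line or an affine plane with $9$ points.

Let $L=\{x,y,z\}$ be a line. An idempotent $ax+by+cz$ of $M_2(L)$ with $a+b+c=1$ satisfies $a(b+c)=2bc$ and the two similar equations. So $ab=bc=ca$, and the idempotent is a point or the identity element. The identity is not an axis. This settles the case $|C|=3$.

Let $|C|=9$, and call its four parallel classes {\em directions}. Each direction gives a projection of $C$ onto a line $L_i$. The formula $xy=x+y-x^{\tau(y)}$ holds for all $x,y\in C$, equal or not, so the projection extends to a homomorphism $M_2(C)\to M_2(L_i)$. By the previous paragraph it maps $\hat C$ into $L_i$. A function on the plane is determined by its line sums, as the characteristic is not $3$. So we obtain a $K$-equivariant embedding of Fischer spaces
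\[
\hat C\subseteq L_1\times L_2\times L_3\times L_4\cong\FF_3^4.
\]

We now find an element of $K$ that restricts $\hat C$. Let $\Gamma$ be the graph of the quotient of $\cH$ by $3$-twins. The normal $3$-subgroup whose orbits are the classes acts on each class by translations, because $K$ is primitive. Therefore, if $C_1,C_2,C_3$ form a line of the quotient, all $\tau(z)$ with $z\in C_3$ induce the same bijection from the directions of $C_1$ to those of $C_2$. This lets us transport directions along paths in $\Gamma$. An involution $\tau(z)$ that preserves a class fixes its directions. So every element of $K$ acts on the directions of $C$ as the transport around a closed path.

By primitivity $K$ fixes no direction, so some closed path has nontrivial transport. Any four vertices of $\Gamma$ have a common neighbour, since $4\cdot37<165$ and $4\cdot4<36$. Hence every closed path decomposes into triangles, and some triangle has nontrivial transport. We may assume that it passes through $C$. Choose points $x\in C$, $y$, $z$ in its three classes. Then
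\[
c=\tau(x\wedge y)\,\tau(y\wedge z)\,\tau(z\wedge x)\,\tau(x)
\]
fixes $x$ and moves a direction of $C$.

The points $x,y,z$ generate a line, a subspace $\cS_4$, or an affine plane. In the first two cases $c$ lies in a quotient of $\Sym(4)$, where the stabiliser of $x$ is generated by $\tau(x)$ and involutions of points not collinear with $x$. These fix all directions of $C$. So $x,y,z$ generate an affine plane. For any $w\in\hat C$, the subspace generated by $w,x,y,z$ lies in the union of the classes meeting this plane, so its points are pairwise collinear. It is a loop with identity $x$ and three generators, and $c$ acts on it as an inner mapping. Take $x$ as the origin of $\FF_3^4$. The second fact then says that $(c-1)^2$ annihilates $\hat C$.

In particular $c$ is a transvection on $C$. It therefore acts on $\FF_3^4$ as a monomial matrix of order $3$ that permutes three coordinates cyclically. The kernel of $(c-1)^2=1+c+c^2$ is a hyperplane containing $\hat C$, and its equation involves exactly those three coordinates. The stabiliser $K_x$ fixes no direction, as $K$ contains all translations. Conjugating $c$ in $K_x$ gives a second, different hyperplane containing $\hat C$. Thus $|\hat C|\leq9$ and $\hat C=C$, a contradiction.
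\end{proof}

\begin{theorem}
\label{thm matsuo}
Let $\cH$ be a finite connected Fischer space and $\al\neq\frac12$. Then $\Aut(M_\al(\cH))$ is larger than $\Aut(\cH)$ exactly in the following cases:
\begin{enumerate}
\itemsep0pt
\item $\cH=\cS_m$, $m\geq4$, and $\al=2/(3-m)$, where the group is $\Sym(m+1)$;
\item $\cH=\cO(\ep2^m)$, $m\geq3$, and $\al=\ep2^{2-m}$, where the group is $\mathrm{Sp}_{2m}(2)$;
\item $\al=2$, and $\cH$ has a class of $3$-twins on which its stabiliser in $G(\cH)$ is imprimitive.
\end{enumerate}
\end{theorem}
\begin{proof}
An additional axis lies in a connected closed set together with $\cH$, so it is conjugate to a point of $\cH$. Hence there are additional automorphisms exactly when there are additional axes. If $\al\neq2$ or $\cH$ has no $3$-twins, apply Theorem~\ref{thm main}; the Matsuo algebra is simple in rows 1 and 2, and is not simple in rows 3--5. The remaining case is given by Lemmas~\ref{lem imprim} and~\ref{lem prim}.
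\end{proof}

\end{document}
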